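\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{noname}[theorem]{}
\newcommand{\ot}{\otimes}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Existence of weak projections]{On the Existence of Weak Projections onto a Braided Hopf Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
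Let $A$ be a bialgebra in an abelian braided category with exact tensor product, and let $B$ be a sub-bialgebra with antipode whose adic filtration exhausts $A$. We prove that any coalgebra retraction of $A$ onto $B$ can be corrected to a weak projection; see Theorem~\ref{te:correction}. If $B$ is formally smooth, a retraction in the underlying category is enough, and this property characterizes formal smoothness; see Theorems~\ref{te:main} and~\ref{te:converse}. The category need not be semisimple. We then drop the filtration. Over a field, Theorem~\ref{te:nofiltration} determines the Hopf algebras $B$ such that every bialgebra which is projective over $B$ has a weak projection onto it. In particular, over an algebraically closed field of characteristic zero, every Hopf algebra containing the coordinate ring of a simply connected semisimple group has a weak projection onto that ring.
\end{abstract}
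\maketitle

\section*{Introduction}

Let $A$ be a bialgebra and let $\sigma:B\to A$ be the inclusion of a sub-bialgebra with antipode. A weak projection of $A$ onto $B$ is a retraction of $\sigma$ which is a right $B$-linear morphism of coalgebras, but need not be multiplicative. Schauenburg \cite{Sch} showed that such a map suffices to rebuild $A$ from $B$ and the coinvariants. Ardizzoni, Menini and \c{S}tefan extended this to braided categories, where $A$ becomes a cross product bialgebra \cite[Theorem 2.12]{AMS}. To apply these descriptions one has to know when a weak projection exists.

Over a field, one exists if $B$ is the coradical of $A$ \cite{Ma1,AMS2}. More generally, it is enough that $B$ contain the coradical and be formally smooth as a coalgebra \cite{MO,Ar}. Masuoka and Oka also proved that formal smoothness is equivalent to the corresponding property for all module coalgebras; see \cite[Section 3]{Ma2}. In a braided category $\M$, the existence theorem is \cite[Theorem 1.12]{AMS}. It has three hypotheses: $\M$ is semisimple, $B$ is formally smooth, and $A$ is the direct limit of its $B$-adic filtration. Semisimplicity is also assumed in the recent work \cite{EMS} on the dual problem for commutative algebras.

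Our aim is to decide how far each of these hypotheses can be removed. We first keep the filtration and drop the other two. Then $A$ has a weak projection if and only if $\sigma$ has a coalgebra retraction (Theorem~\ref{te:correction}). To our knowledge this is new even for vector spaces. If $B$ is formally smooth, a weak projection exists if and only if $\sigma$ has a retraction in $\M$ (Theorem~\ref{te:main}). This obviously necessary condition is automatic when $\M$ is semisimple, so we recover the theorem of \cite{AMS}. It is not automatic in general (Example~\ref{ex:nonsplit}). Formal smoothness is optimal here: when $\M$ has well-behaved countable direct limits, the conclusion fails for every other $B$, even for Hopf algebras $A$ (Theorem~\ref{te:converse}).

In the last section we work over a field and remove the filtration. A bialgebra with a weak projection is free over $B$, so the most one can ask is that every bialgebra which is projective over $B$ have one. Theorem~\ref{te:nofiltration} says that this holds exactly when $B$ is formally smooth and every finite-dimensional projective module over a finite-dimensional $B$-comodule algebra carries a compatible coaction. For group algebras in characteristic zero, the second condition means that the group is torsion-free. Corollaries~\ref{co:groups} and~\ref{co:primitive} give weak projections for Hopf algebras $A$ on which nothing at all is assumed. We do not prove a braided version of Theorem~\ref{te:nofiltration}. The bialgebras that we use for the necessity of the second condition have no antipode, and we leave open whether Hopf algebras alone detect it.

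Several ideas come from earlier work. Theorem~\ref{te:correction} was suggested by the link between extensions of modules and colinear algebra maps in Clifford theory \cite{MS}. The successive corrections in Proposition~\ref{pr:lifting} are dual to those of Cuntz and Quillen \cite{CQ}. In Section~\ref{se:field} we use Doi's splitting formula \cite{Doi}, a reduction to simple subcoalgebras like the one in \cite{CNS}, and a bialgebra analogue of Skryabin's free Hopf algebra on a module coalgebra \cite{Sk}. Our condition on comodule algebras is an algebraic relative of torsion-freeness for discrete quantum groups \cite{ADC}. In that setting the counterpart of a weak projection is divisibility; see \cite{Mar}.

\section{Coalgebra retractions in a braided category $\M$}

\begin{noname}\label{nn:setting}
In the first two sections $\M$ is a braided monoidal category which is abelian and coabelian in the sense of \cite{AMS}. This means that $\M$ is abelian and $\ot$ is additive and exact in each variable. We omit the constraints and write $X$ for $\Id_X$. We fix a Hopf algebra $(B,m,u,\Delta,\eps,S)$ in $\M$.

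The category $\M_B$ of right $B$-modules is monoidal under the diagonal action. Its coalgebras will be called \emph{module coalgebras}. Examples are $B$ and every bialgebra $A$ that has $B$ as a sub-bialgebra. For such an $A$, with inclusion $\sigma$, a \emph{weak projection} is a morphism of module coalgebras $\pi:A\to B$ with $\pi\sigma=\Id_B$.

For a right $B$-comodule $(N,\rho)$ put $N^{coB}=\Ker(\rho-N\ot u)$. We shall use the structure theorem for Hopf modules \cite{BD}: if $N\in\M_B^B$, the action induces an isomorphism of Hopf modules $N^{coB}\ot B\to N$.
\end{noname}

\begin{noname}\label{nn:filtration}
Let $C$ be a subcoalgebra of a coalgebra $A$. The \emph{$C$-adic filtration} is defined by $A_{-1}=0$ and
\[
A_{n}=A_{n-1}\wedge C=\Ker\big(A\xrightarrow{\ \Delta\ }A\ot A\to A/A_{n-1}\ot A/C\big),\qquad n\geq0 .
\]
Its basic properties are dual to those of the powers of an ideal; see \cite{AMS1}. The $A_n$ form an increasing chain of subcoalgebras, $A_0=C$, and $A_n=C\wedge A_{n-1}$. Hence $\Delta$ induces a $C$-bicomodule structure $(\lambda,\rho)$ on $M_n=A_n/A_{n-1}$.

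If $g:A\to X$ vanishes on $A_{n-1}$, we denote by $\bar g:M_n\to X$ the induced morphism. For any $h:A\to Y$, the morphisms $(g\ot h)\Delta$ and $(h\ot g)\Delta$ also vanish on $A_{n-1}$, and
\begin{equation}\label{eq:induced}
\overline{(g\ot h)\Delta}=(\bar g\ot h|_C)\rho,\qquad \overline{(h\ot g)\Delta}=(h|_C\ot\bar g)\lambda .
\end{equation}
If $A$ is a module coalgebra and $C$ is a module subcoalgebra, then $A_n$, $M_n$, $\lambda$ and $\rho$ belong to $\M_B$.

We call the filtration \emph{exhaustive} if $A$ is the direct limit of the $A_n$. For module coalgebras this is understood both in $\M$ and in $\M_B$. The second requirement follows from the first whenever $(-)\ot B$ preserves the limit. The proof of \cite[Theorem 1.12]{AMS} also takes the limit in $\M_B$.
\end{noname}

\begin{noname}
To a right $B$-comodule $N$ we attach the complex
\[
N\xrightarrow{\ \partial_0\ }N\ot B\xrightarrow{\ \partial_1\ }N\ot B\ot B,
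\]
where $\partial_0=\rho-N\ot u$ and $\partial_1=\rho\ot B-N\ot\Delta+N\ot B\ot u$. Let $H^1(N)$ be its cohomology at the middle term, an object of $\M$. As $\ot$ is exact, a short exact sequence of comodules $0\to N'\to N\to N''\to0$ gives an exact sequence
\begin{equation}\label{eq:long}
0\to N'^{\,coB}\to N^{coB}\to N''^{\,coB}\to H^1(N')\to H^1(N)\to H^1(N'').
\end{equation}
Let $N=V\ot B$ with coaction $V\ot\Delta$, and put $h=V\ot\eps\ot B$. Then $(h\ot B)\partial_1+\partial_0h=\Id$. Therefore $H^1(N)=0$ for every Hopf module $N$.
\end{noname}

\noindent In the next lemma the action and the coaction on $A$ need not be compatible. They are so only on the quotients $M_n$.

\begin{lemma}\label{le:free}
Let $C\subseteq A$ be module coalgebras. Let $p:A\to B$ be a morphism of coalgebras whose restriction to $C$ is $B$-linear. Let $R_n=A_n^{coB}$, with respect to the coaction $(A_n\ot p)\Delta$. Then the action of $B$ induces an isomorphism $\Phi_n:R_n\ot B\to A_n$ for every $n$.
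\end{lemma}

\begin{proof}
By (\ref{eq:induced}), the coaction induced on $M_n$ is $(M_n\ot p|_C)\rho$. Both factors are $B$-linear, so $M_n$ is a Hopf module and $H^1(M_n)=0$. Apply (\ref{eq:long}) to $0\to A_{n-1}\to A_n\to M_n\to0$. By induction $H^1(A_n)=0$ for all $n$, and so
\[
0\to R_{n-1}\to R_n\to M_n^{coB}\to0
\]
is exact. We tensor this sequence by $B$ and map it to the preceding one by means of the actions. The right-hand morphism $M_n^{coB}\ot B\to M_n$ is invertible by the structure theorem. The assertion follows by induction and the five lemma.
\end{proof}

\begin{theorem}\label{te:correction}
Let $C$, $A$, $p$ and $R_n$ be as in Lemma~\ref{le:free}, and suppose that the $C$-adic filtration is exhaustive. There is a unique $B$-linear morphism $\pi:A\to B$ which coincides with $u\eps$ on every $R_n$. It is a morphism of coalgebras and $\pi|_C=p|_C$.

In particular, a bialgebra $A\supseteq B$ with exhaustive $B$-adic filtration has a weak projection onto $B$ if and only if it has a coalgebra retraction onto $B$.
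\end{theorem}

\begin{proof}
Let $i_n:R_n\to A_n$ be the inclusion. By Lemma~\ref{le:free}, a $B$-linear morphism with source $A_n$ is determined by its restriction to $R_n$, and this restriction can be prescribed freely. Thus there is a unique $B$-linear $\pi_n:A_n\to B$ with $\pi_ni_n=u\eps i_n$. Since $R_{n-1}\subseteq R_n$, the $\pi_n$ are compatible, and they define $\pi$.

The morphism $(A_n\ot p)\Delta-A_n\ot u$ is left $A_n$-colinear. Its kernel $R_n$ is therefore a left subcomodule, that is, $\Delta i_n$ factors through $A_n\ot R_n$. It follows that
\[
(\pi_n\ot\pi_n)\Delta i_n=(\pi_n\ot u\eps)\Delta i_n=\pi_ni_n\ot u=(u\ot u)\eps i_n=\Delta\pi_ni_n .
\]
The morphisms $(\pi_n\ot\pi_n)\Delta$ and $\Delta\pi_n$ are $B$-linear, so they are equal. In the same way $\eps\pi_n=\eps$. Hence $\pi$ is a morphism of coalgebras.

Finally, composing $(C\ot p)\Delta i_0=i_0\ot u$ with $\eps\ot B$ gives $pi_0=u\eps i_0$. As $p|_C$ is $B$-linear, it equals $\pi_0$. The last assertion is the case $C=B$.
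\end{proof}

\noindent The filtration cannot be omitted here. Let $A$ be the bialgebra of the monoid $\{1,g,z\}$, where $g^2=1$ and $z$ is absorbing, and let $B$ be spanned by $1$ and $g$. Sending $z$ to $1$ gives a coalgebra retraction. A weak projection would give a grouplike element $\pi(z)\in B$ with $\pi(z)g=\pi(z)$, which is impossible.

\section{Weak projections onto a formally smooth Hopf algebra}

\begin{noname}\label{nn:bar}
The coalgebra $B$ is \emph{formally smooth} if the bicomodule $\Coker\Delta$ is injective relative to those morphisms of bicomodules that have a retraction in $\M$. Coseparable coalgebras are formally smooth \cite{AMS1}.

For a $B$-bicomodule $(M,\lambda,\rho)$ and $g:M\to B^{\ot n}$, put $\widehat g=(B\ot g\ot B)(\lambda\ot B)\rho$. The map $g\mapsto\widehat g$ is a bijection onto the bicolinear morphisms $M\to B^{\ot(n+2)}$. Its inverse is composition with $\eps\ot B^{\ot n}\ot\eps$. In particular $B^{\ot3}$ is relatively injective.

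The bicolinear morphisms $d_n=\sum_{i=0}^n(-1)^iB^{\ot i}\ot\Delta\ot B^{\ot(n-i)}$ form a complex. It is contractible in $\M$, by applying $\eps$ to the first factor. So $Z=\Ker d_3$ is a direct summand of $B^{\ot4}$ in $\M$, and the exact sequence of bicomodules
\begin{equation}\label{eq:bar}
0\to\Coker\Delta\xrightarrow{\ d_1\ }B^{\ot3}\xrightarrow{\ d_2\ }Z\to0
\end{equation}
splits in $\M$. For $g:M\to B$ and $\omega:M\to B\ot B$ we set
\begin{align*}
bg&=(B\ot g)\lambda-\Delta g+(g\ot B)\rho,\\
b\omega&=(B\ot\omega)\lambda-(\Delta\ot B)\omega+(B\ot\Delta)\omega-(\omega\ot B)\rho .
\end{align*}
Then $\widehat{bg}=d_2\widehat g$ and $\widehat{b\omega}=d_3\widehat\omega$. We call $\omega$ a \emph{cocycle} if $b\omega=0$.
\end{noname}

\noindent The following criterion is standard, cf.\ \cite{CQ,AMS1}. We need the universal formula in b).

\begin{lemma}\label{le:smooth}
The following assertions are equivalent.

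a) $B$ is formally smooth as a coalgebra.

b) There is $\psi:B^{\ot4}\to B$ in $\M$ such that $b(\psi\widehat\omega)=\omega$ for every cocycle $\omega$ on any bicomodule.

c) Every cocycle on any bicomodule has the form $bg$.
\end{lemma}

\begin{proof}
By (\ref{nn:bar}), a) holds if and only if (\ref{eq:bar}) has a bicolinear section $s:Z\to B^{\ot3}$. Given $s$, choose a retraction $q:B^{\ot4}\to Z$ in $\M$ and put $\psi=(\eps\ot B\ot\eps)sq$. If $\omega$ is a cocycle, $\widehat\omega$ factors through $Z$. So $sq\widehat\omega$ is bicolinear, and it equals $\widehat g$ for $g=\psi\widehat\omega$. Then $\widehat{bg}=d_2\widehat g=\widehat\omega$, which proves b). Clearly b) implies c). Assume c). The inclusion $Z\to B^{\ot4}$ is $\widehat\omega$ for a cocycle $\omega$ on $Z$. If $\omega=bg$, then $\widehat g$ is a bicolinear section of (\ref{eq:bar}).
\end{proof}

\noindent In \cite{AMS} semisimplicity serves to split the inclusions $A_n\to A_{n+1}$. We avoid this by making every correction on the whole of $A$.

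\begin{proposition}\label{pr:lifting}
Assume that $B$ is formally smooth. Let $C\subseteq A$ be coalgebras in $\M$ with exhaustive $C$-adic filtration. If a morphism of coalgebras $f:C\to B$ extends to a morphism $A\to B$ in $\M$, then it extends to a morphism of coalgebras $A\to B$.
\end{proposition}

\begin{proof}
For $r:A\to B$ put $\omega_r=\Delta r-(r\ot r)\Delta$. Expanding and using coassociativity, one finds
\begin{equation}\label{eq:bianchi}
(r\ot\omega_r)\Delta-(\Delta\ot B)\omega_r+(B\ot\Delta)\omega_r-(\omega_r\ot r)\Delta=0 .
\end{equation}
We construct extensions $r_n:A\to B$ of $f$ such that $\omega_{r_n}$ and $r_{n+1}-r_n$ vanish on $A_n$. For $r_0$ take the given extension.

Suppose that $r=r_n$ has been found. Regard $M_{n+1}$ as a $B$-bicomodule through $f$, and let $\omega:M_{n+1}\to B\ot B$ be induced by $\omega_r$. By (\ref{eq:induced}) and (\ref{eq:bianchi}), $\omega$ is a cocycle. With $\psi$ as in Lemma~\ref{le:smooth}, define
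\[
g=\psi(r\ot\omega_r\ot r)(\Delta\ot A)\Delta:A\to B .
\]
Two applications of (\ref{eq:induced}) show that $g$ vanishes on $A_n$ and that $\bar g=\psi\widehat\omega$. Hence $b\bar g=\omega$. Now
\[
\omega_{r+g}=\omega_r+\Delta g-(r\ot g)\Delta-(g\ot r)\Delta-(g\ot g)\Delta .
\]
This morphism vanishes on $A_n$. Since $g|_C=0$, it induces $\omega-b\bar g=0$ on $M_{n+1}$, again by (\ref{eq:induced}). So we can take $r_{n+1}=r+g$.

The restrictions $r_n|_{A_n}$ define $p:A\to B$ with $p|_C=f$ and $\Delta p=(p\ot p)\Delta$. Then $e=\eps-\eps p$ vanishes on $C$ and satisfies $e=(e\ot e)\Delta$. By (\ref{eq:induced}) and induction, $e$ vanishes on each $A_n$. Thus $p$ is counital.
\end{proof}

\begin{theorem}\label{te:main}
Let $\M$ be any braided abelian and coabelian monoidal category. Let $B$ be a Hopf algebra in $\M$ which is formally smooth as a coalgebra.

a) Let $C\subseteq A$ be module coalgebras with exhaustive $C$-adic filtration. A morphism of module coalgebras $C\to B$ extends to a morphism of module coalgebras $A\to B$ if and only if it extends to a morphism $A\to B$ in $\M$.

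b) A bialgebra $A\supseteq B$ with exhaustive $B$-adic filtration has a weak projection onto $B$ if and only if $\sigma:B\to A$ has a retraction in $\M$.
\end{theorem}

\begin{proof}
The conditions are clearly necessary. For sufficiency in a), apply Proposition~\ref{pr:lifting} and then Theorem~\ref{te:correction}. Part b) is the case of $\Id_B$.
\end{proof}

\begin{corollary}
If $B$ is formally smooth and $\Ker\eps_B$ is injective in $\M$, then every bialgebra $A\supseteq B$ with exhaustive $B$-adic filtration has a weak projection onto $B$.
\end{corollary}

\begin{proof}
Extend $\Id_B-u\eps_B:B\to\Ker\eps_B$ to $A$ and add $u\eps_A$. This gives a retraction of $\sigma$ in $\M$.
\end{proof}

\noindent In a semisimple category all objects are injective, so the corollary contains \cite[Theorem 1.12]{AMS}. Without semisimplicity the statement of that theorem is false, even for coseparable $B$.

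\begin{example}\label{ex:nonsplit}
Let $K$ be a field and let $\M$ be the symmetric category of modules over $K[\partial]$, with $\partial$ primitive. Let $A=K[g^{\pm1},x]$, where $g$ is grouplike and $\Delta x=x\ot1+g\ot x$. The derivation given by $\partial g=0$ and $\partial x=g-1$ is also a coderivation, so $A$ is a Hopf algebra in $\M$. Its coradical $B=K[g^{\pm1}]$ is killed by $\partial$ and is coseparable in $\M$. The $B$-adic filtration is exhaustive. However, a retraction $r:A\to B$ in $\M$ would give $g-1=r(\partial x)=\partial r(x)=0$.
\end{example}

\noindent We now show that Theorem~\ref{te:main}~b) holds for no other Hopf algebra.

\begin{theorem}\label{te:converse}
Assume that countable direct sums exist in $\M$, and that countable direct limits are exact and commute with $\ot$. If $B$ is not formally smooth, there is a Hopf algebra $A\supseteq B$ in $\M$ with the following properties: the $B$-adic filtration is exhaustive, $A\simeq B\oplus(V\ot B)$ in $\M_B$ with $\sigma$ the inclusion of the first summand, and $\sigma$ has no coalgebra retraction.
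\end{theorem}

\begin{proof}
By Lemma~\ref{le:smooth} there is a cocycle $\omega:M\to B\ot B$ which is not of the form $bg$. Extend the coalgebra structure of $B$ to $D=B\oplus M$ by
\[
\Delta_D|_M=\lambda+\rho-\omega,\qquad \eps_D|_M=(\eps\ot\eps)\omega .
\]
Coassociativity amounts to $b\omega=0$. The counit axioms follow on composing $b\omega=0$ with $\eps\ot\eps\ot B$ and with $B\ot\eps\ot\eps$. If $p:D\to B$ were a coalgebra retraction, we would have $b(p|_M)=\omega$. So there is none.

Let $A=\bigoplus_{n\geq0}(B\ot M)^{\ot n}\ot B$ be the tensor algebra over $B$ of the bimodule $B\ot M\ot B$. Let $j:D\to A$ be $\sigma$ on $B$ and $u\ot M\ot u$ on $M$. Composition with $j$ identifies algebra morphisms $A\to A'$ with morphisms $D\to A'$ whose restriction to $B$ is an algebra morphism. Hence there are unique algebra morphisms $\Delta_A:A\to A\ot A$ and $\eps_A:A\to\mathbf 1$ such that $\Delta_Aj=(j\ot j)\Delta_D$ and $\eps_Aj=\eps_D$. The coalgebra axioms are equalities of algebra morphisms which hold after composition with $j$, so they hold. Thus $A$ is a bialgebra, and its $B$-module structure has the stated form. A coalgebra retraction $p$ of $\sigma$ would give the retraction $pj$ of $D$, so there is none.

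Let $F_n\subseteq A$ be the sum of the components of degree at most $n$. We have $\Delta_A(jM)\subseteq F_0\ot F_1+F_1\ot F_0$, and $\Delta_A$ is multiplicative. Therefore
\[
\Delta_A(F_n)\subseteq\sum_{i=0}^nF_i\ot F_{n-i}\subseteq F_{n-1}\ot A+A\ot B .
\]
By induction $F_n\subseteq A_n$. The canonical morphism $\varinjlim A_n\to A$ is then an epimorphism, and it is a monomorphism by exactness. So the filtration is exhaustive.

It remains to find an antipode, for which we use a well-known argument of Takeuchi. Let $r:A\to B$ be the projection and put $t=\sigma Sr$. In the convolution ring, $\gamma=u\eps-\Id_A*t$ vanishes on $B$. By (\ref{eq:induced}), $\gamma^{*(n+1)}$ vanishes on $A_n$. Hence $\sum_{n\geq0}\gamma^{*n}$ is defined on $A$ and is an inverse of $\Id_A*t$. Likewise $t*\Id_A$ is invertible, so $\Id_A$ is invertible.
\end{proof}

\section{Weak projections without a filtration}\label{se:field}

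\begin{noname}
From now on $\M$ is the category of vector spaces over a field $K$, and $B$ is any Hopf algebra over $K$. Its antipode need not be bijective. We use Sweedler's notation without summation signs. If $D$ is a subcoalgebra of a module coalgebra, then $DB$ is a module subcoalgebra. A nonzero module coalgebra is \emph{minimal} if it has no proper nonzero module subcoalgebra.

A weak projection makes $A$ a Hopf module, hence a free right $B$-module. We want to know for which $B$ projectivity of $A$ is also sufficient.
\end{noname}

\begin{definition}
Let $\Lambda$ be a right $B$-comodule algebra. A right $\Lambda$-module $X$ is \emph{equivariant} if it admits a right $B$-coaction $\delta$ that makes it a relative Hopf module, i.e.\ such that $\delta(x\ell)=x_0\ell_0\ot x_1\ell_1$ for $x\in X$ and $\ell\in\Lambda$. We say that $B$ has \emph{property} (E) if every finite-dimensional projective right module over a finite-dimensional right $B$-comodule algebra is equivariant.
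\end{definition}

\noindent We begin with a reduction to the pieces $DB$. Over a field, the case of Theorem~\ref{te:main}~a) that it uses is due to Masuoka and Oka \cite{MO}.

\begin{lemma}\label{le:glue}
Let $B$ be formally smooth and let $A\supseteq B$ be a bialgebra. Suppose that, for each simple subcoalgebra $D\subseteq A$, the module coalgebra $DB$ is minimal and has a morphism of module coalgebras to $B$. Then $A$ has a weak projection onto $B$.
\end{lemma}

\begin{proof}
Let $(C_i)$ be the distinct subcoalgebras of the form $DB$ with $D$ simple. One of them is $B$. By minimality they meet pairwise in $0$. A simple subcoalgebra of a sum of subcoalgebras lies in one of them \cite[Chapter VIII]{Sw}, so the sum $C=\sum C_i$ is direct. Define $C\to B$ to be the identity on $B$ and any morphism of module coalgebras on the other summands. As $C$ contains the coradical of $A$, the $C$-adic filtration is exhaustive \cite[Chapter IX]{Sw}. Now apply Theorem~\ref{te:main}~a).
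\end{proof}

\begin{lemma}\label{le:summand}
Suppose that $B$ has property \emph{(E)}, and let $\Lambda$ be a right $B$-comodule algebra.

a) Every $\Lambda$-direct summand of a finite-dimensional relative Hopf module is equivariant.

b) If $\Lambda$ is finite-dimensional and $e\in\Lambda$ is idempotent, then $\Lambda e\Lambda$ is a subcomodule of $\Lambda$.
\end{lemma}

\begin{proof}
Let $M$ and $N$ be finite-dimensional relative Hopf modules. The formula
\[
f_0(x)\ot f_1=f(x_0)_0\ot f(x_0)_1S(x_1)
\]
defines the unique coaction on $\Hom_K(M,N)$ for which the evaluation $\Hom_K(M,N)\ot M\to N$ is colinear. By uniqueness, composition is colinear. If $f$ is $\Lambda$-linear, the formula gives $f_0(x\ell)\ot f_1=f_0(x)\ell\ot f_1$. So $\Hom_\Lambda(M,N)$ is a subcomodule.

a) By the above, $\Gamma=\End_\Lambda(M)$ is a finite-dimensional comodule algebra. A summand of $M$ has the form $eM\simeq e\Gamma\ot_\Gamma M$ for an idempotent $e\in\Gamma$. Choose a compatible coaction on the projective $\Gamma$-module $e\Gamma$. Then $eM$ is the coequalizer of two morphisms of relative Hopf modules $e\Gamma\ot\Gamma\ot M\to e\Gamma\ot M$, so it is equivariant.

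b) Choose a compatible coaction on $e\Lambda$. The ideal $\Lambda e\Lambda$ is the image of the colinear evaluation $\Hom_\Lambda(e\Lambda,\Lambda)\ot e\Lambda\to\Lambda$.
\end{proof}

\begin{lemma}\label{le:local}
Suppose that $B$ has property \emph{(E)}. Let $A$ be a module coalgebra which is projective over $B$, and let $D\subseteq A$ be a finite-dimensional subcoalgebra. Then there is a morphism of module coalgebras $DB\to B$.
\end{lemma}

\begin{proof}
By projectivity there is a $B$-linear map $\phi:A\to B$ with $\eps\phi=\eps$. Put $C=DB$. As in \cite{Doi}, the map
\[
c\mapsto c_1S(\phi(c_2)_1)\ot\phi(c_2)_2
\]
is a $B$-linear section of the action $C\ot B\to C$. Thus $C$ is projective, and the kernel $N$ of $D\ot B\to C$ is finitely generated over $B$. Choose a finite-dimensional subcoalgebra $W\subseteq B$ such that $N\cap(D\ot W)$ generates $N$.

We now encode these relations in a module. Let $X$ be the external direct sum $D\oplus DW$, a finite-dimensional right $A$-comodule with coaction $\rho$. Let $\Theta$ be the space of its $A$-colinear endomorphisms, with the trivial $B$-coaction. The tensor algebra $\Lambda$ of the right $B$-comodule $W\oplus\Theta$ is a comodule algebra. It acts on $X$ from the right by
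\[
(d,y)\cdot w=(0,dw),\qquad x\cdot\theta=\theta(x)\qquad(w\in W,\ \theta\in\Theta).
\]
We have $\rho(x\ell)=x_0\ell_0\ot x_1\ell_1$ for the generators $\ell$, hence for all $\ell\in\Lambda$.

Make $X\ot B$ a relative Hopf module, with action $(x\ot b)\ell=x\ell_0\ot b\ell_1$ and coaction $X\ot\Delta$. The map $\iota=(X\ot\phi)\rho:X\to X\ot B$ is $\Lambda$-linear, and $X\ot\eps$ is a $\Lambda$-linear retraction of it. Let $M$ be the subcomodule generated by $\iota(X)$. It is finite-dimensional. It is also a $\Lambda$-submodule, because in any relative Hopf module
\[
n_0\ell\ot n_1=(n\ell_0)_0\ot(n\ell_0)_1S(\ell_1).
\]
So $X$ is a summand of $M$. By Lemma~\ref{le:summand}~a), $X$ has a $B$-coaction $\delta$ compatible with $\Lambda$.

The elements of $\Theta$ are coinvariant, so they commute with $\delta$. Among them are the projections onto $D$ and $DW$, and the maps $(d,y)\mapsto(\xi(d_1)d_2,0)$ for $\xi\in D^*$. It follows that both summands are $\delta$-subcomodules, and that
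\[
\delta(d)=d_1\ot t(d_2)\quad(d\in D),\qquad\text{where } t=(\eps\ot B)\delta|_D .
\]
Since $\delta$ is a coaction, $t:D\to B$ is a morphism of coalgebras. Compatibility with the action of $W$ gives $(\eps\ot B)\delta(dw)=t(d)w$ on the second summand. Hence $\sum d^iw^i=0$ implies $\sum t(d^i)w^i=0$, for $d^i\in D$ and $w^i\in W$. The morphism of module coalgebras $D\ot B\to B$, $d\ot b\mapsto t(d)b$, therefore vanishes on $N$ and factors through $C$.
\end{proof}

\begin{lemma}\label{le:minimal}
Suppose that $B$ has property \emph{(E)}. Let $C=DB$ be a module coalgebra, where $D$ is a simple subcoalgebra. If there is a morphism of module coalgebras $\pi:C\to B$, then $C$ is minimal.
\end{lemma}

\begin{proof}
We use the usual description of $C$ as a smash coproduct, cf.\ \cite{Sch}. Let $Q=C/C\Ker\eps_B$. This quotient coalgebra is the image of $D$, so it is finite-dimensional. Through $\pi$, $C$ is a Hopf module. Hence $c\mapsto\overline{c_1}\ot\pi(c_2)$ identifies $C$ with $Q\ot B$. Direct substitution shows that $\bar c\mapsto\pi(c_1)S\pi(c_3)\ot\overline{c_2}$ makes $Q$ a left $B$-comodule coalgebra, and that
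\begin{equation}\label{eq:smash}
\Delta(q\ot b)=\big(q_1\ot(q_2)_{-1}b_1\big)\ot\big((q_2)_0\ot b_2\big).
\end{equation}
A module subcoalgebra of $C$ is a Hopf submodule. It therefore has the form $Q'\ot B$, where $Q'$ is its image in $Q$, a subcoalgebra and a subcomodule. The dual $\Lambda=Q^*$ is a right comodule algebra under $\ell_0(q)\ell_1=q_{-1}\ell(q_0)$. Call an ideal of $\Lambda$ \emph{costable} if it is a subcomodule. Then the module subcoalgebras of $C$ are the $C_I=I^\perp\ot B$ with $I$ costable.

Let $I$ and $J$ be costable ideals with $IJ=0$. Then $\Delta(Q)\subseteq I^\perp\ot Q+Q\ot J^\perp$. By (\ref{eq:smash}), the composite of $\Delta$ with $C\ot C\to C/C_I\ot C/C_J$ is zero. So $D$ cannot meet both $C_I$ and $C_J$ trivially. Being simple, it lies in one of them, and that one equals $C$. Thus $I=0$ or $J=0$. In particular, $\Lambda$ has no nonzero nilpotent costable ideal.

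Suppose that $\Lambda/\rad\Lambda$ is not simple. Lift two nonzero orthogonal central idempotents of it to idempotents $e,f\in\Lambda$. By Lemma~\ref{le:summand}~b), $\Lambda e\Lambda$ and $\Lambda f\Lambda$ are costable. Their product is costable and lies in $\rad\Lambda$, so it is zero. This contradicts the previous paragraph. Hence $\rad\Lambda$ is the only maximal ideal of $\Lambda$. Every proper costable ideal is then nilpotent, so it is zero, and $C$ is minimal.
\end{proof}

\begin{theorem}\label{te:nofiltration}
For a Hopf algebra $B$ over a field, the following assertions are equivalent.

a) Every bialgebra $A\supseteq B$ which is projective as a right $B$-module has a weak projection onto $B$.

b) $B$ is formally smooth as a coalgebra and has property \emph{(E)}.
\end{theorem}

\begin{proof}
Lemmas~\ref{le:local}, \ref{le:minimal} and~\ref{le:glue} show that b) implies a).

Assume a). The Hopf algebra constructed in Theorem~\ref{te:converse} is free over $B$, so $B$ must be formally smooth. Now let $P$ be a finite-dimensional projective right module over a comodule algebra $\Lambda$. The dual $P^*$ is a left module under $(\ell\xi)(x)=\xi(x\ell)$. Make $P^*\ot B$ a $(\Lambda,B)$-bimodule by $\ell(\xi\ot b)b'=\ell_0\xi\ot\ell_1bb'$, and put
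\[
C=P\ot_\Lambda(P^*\ot B).
\]
As $P$ is projective over $\Lambda$, $C$ is projective over $B$. Write $[x,\xi,b]$ for the class of $x\ot\xi\ot b$, so that $[x\ell,\xi,b]=[x,\ell_0\xi,\ell_1b]$. Choose dual bases $(x^i)$ and $(\xi^i)$ of $P$ and $P^*$, and set
\[
\Delta[x,\xi,b]=\sum_i[x^i,\xi,b_1]\ot[x,\xi^i,b_2],\qquad\eps[x,\xi,b]=\xi(x)\eps(b).
\]
The map $\eps$ is clearly well defined. So is $\Delta$, because $\sum x^i\ot\ell\xi^i=\sum x^i\ell\ot\xi^i$ gives
\[
\sum_i[x^i,\xi,b_1]\ot[x\ell,\xi^i,b_2]=\sum_i[x^i\ell_0,\xi,b_1]\ot[x,\xi^i,\ell_1b_2]=\sum_i[x^i,\ell_0\xi,\ell_1b_1]\ot[x,\xi^i,\ell_2b_2].
\]
Thus $C$ is a quotient of the tensor product of a matrix coalgebra with $B$, and it is a module coalgebra. The formula $\rho(x)=\sum x^i\ot[x,\xi^i,1]$ makes $P$ a right $C$-comodule. The same identity on dual bases gives
\begin{equation}\label{eq:universal}
\rho(x\ell)=x_0\ell_0\ot x_1\ell_1 .
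\end{equation}

Let $A=\bigoplus_{n\geq0}B\ot C^{\ot n}$ be the tensor algebra over $B$ of the bimodule $B\ot C$. Give it the direct sum of the tensor product coalgebra structures. The multiplication of $A$ consists of concatenation and of the coalgebra morphisms $B\ot B\to B$ and $C\ot B\to C$. So $A$ is a bialgebra containing $B$. It is projective as a right $B$-module, since $B$ acts on the last factor of each summand. Moreover $c\mapsto1\ot c$ is a morphism of module coalgebras $C\to A$. Composing it with a weak projection, we get a morphism of module coalgebras $\pi:C\to B$. By (\ref{eq:universal}), $(P\ot\pi)\rho$ is a compatible coaction on $P$. Hence $B$ has property (E).
\end{proof}

\begin{example}
In characteristic zero, a group algebra $KG$ has property (E) if and only if $G$ is torsion-free. Indeed, let $H\neq1$ be a finite subgroup. The trivial module of the $G$-graded algebra $KH$ is projective and has no grading.

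Conversely, let $G$ be torsion-free and let $\Lambda$ be a finite-dimensional $G$-graded algebra. Write $1$ as a sum of orthogonal primitive idempotents of $\Lambda_1$. Let $e$ be one of them and put $\Gamma=e\Lambda e$, so that $\Gamma_1$ is local. Homogeneous elements of degree $g\neq1$ are nilpotent, whence $\Gamma_g\Gamma_{g^{-1}}\subseteq\rad\Gamma_1$. So $\rad\Gamma_1\oplus\bigoplus_{g\neq1}\Gamma_g$ is an ideal spanned by nilpotent elements. It is nilpotent by a theorem of Wedderburn, and $\Gamma$ is local. Thus $\Lambda$ is a direct sum of graded indecomposable modules, and every indecomposable projective module can be graded.
\end{example}

\noindent Skryabin proved that, in characteristic zero, a Hopf algebra is a projective right module over each of its commutative Hopf subalgebras \cite[Theorem 0.3 and Lemma 1.2]{Sk}. Together with Theorem~\ref{te:nofiltration}, this gives a statement with no hypothesis on $A$.

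\begin{corollary}\label{co:groups}
Let $G$ be a connected semisimple algebraic group over an algebraically closed field of characteristic zero. Every Hopf algebra containing $\mathcal O(G)$ as a Hopf subalgebra has a weak projection onto it if and only if $G$ is simply connected.
\end{corollary}

\begin{proof}
Let $G$ be simply connected. The Hopf algebra $B=\mathcal O(G)$ is cosemisimple, hence coseparable, so we only have to check property (E). Let $G$ act rationally on a finite-dimensional algebra $\Lambda$. The radical $J$ is stable under $G$. By connectedness, so is each matrix factor of $\Lambda/J$. The action on such a factor is a homomorphism $G\to PGL_n$, which lifts to $SL_n$. So every simple $\Lambda$-module $L$ is equivariant.

The action $L\ot\Lambda/J\to L$ splits over $\Lambda/J$, and it splits $G$-equivariantly because $G$ is linearly reductive. Thus $L$ is the image of an invariant idempotent of $\End_\Lambda(L\ot\Lambda/J)$. The homomorphism $\End_\Lambda(L\ot\Lambda)\to\End_\Lambda(L\ot\Lambda/J)$ is surjective with nilpotent kernel, and it remains so on $G$-invariants. We can therefore lift the idempotent to an invariant one. Its image is an equivariant projective cover of $L$, which proves (E).

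Now suppose that the simply connected cover $\widetilde G\to G$ has a nontrivial kernel. Let $V$ be a simple $\widetilde G$-module on which this kernel acts nontrivially. The kernel is central, so $\Lambda=\End(V)^{op}$ is an $\mathcal O(G)$-comodule algebra. The coaction of $\mathcal O(\widetilde G)$ on $V$ satisfies (\ref{eq:universal}). A weak projection $\mathcal O(\widetilde G)\to\mathcal O(G)$ would then give a representation of $G$ on $V$ inducing the given action on $\End(V)$. This representation would differ from the original one by a character of $\widetilde G$. As $\widetilde G$ has no nontrivial character, we reach a contradiction.
\end{proof}

\noindent Our last application was proved in \cite{Ar} for connected Hopf algebras.

\begin{corollary}\label{co:primitive}
Let $A$ be any Hopf algebra over a field of characteristic zero, and let $x\neq0$ be a primitive element. Then $A$ has a weak projection onto $K[x]$.
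\end{corollary}

\begin{proof}
The subalgebra $B=K[x]$ is a polynomial ring, and it is formally smooth as a coalgebra \cite{Ar}. Let $D\subseteq A$ be a simple subcoalgebra and let $q:A\to A/D$ be the projection. Define $\tau:D\to A/D$ by $\tau(d)=q(dx)$. From $\Delta(dx)=d_1x\ot d_2+d_1\ot d_2x$ we see that $\Ker\tau$ is a subcoalgebra of $D$.

Suppose that $\Ker\tau=D$, and choose $d\in D$ with $\eps(d)=1$. Then $x^n=S(d_1)d_2x^n$ lies in the finite-dimensional space $S(D)D$ for every $n$, which is absurd. Hence $\tau$ is injective.

Let $\Delta^{(n)}:A\to A^{\ot n}$ be the iterated comultiplication. For $n\geq1$ and $d^0,\dots,d^n\in D$ we have
\[
q^{\ot n}\Delta^{(n)}\Big(\sum_{i=0}^nd^ix^i\Big)=n!\,\tau^{\ot n}\Delta^{(n)}(d^n),
\]
and this is nonzero if $d^n\neq0$. So $D\ot B\to DB$ is an isomorphism of module coalgebras. In particular, $\eps\ot B$ gives a morphism of module coalgebras $DB\to B$. The coradical of $DB$ is $D$, so $DB$ is minimal. We conclude by Lemma~\ref{le:glue}.
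\end{proof}

\end{document}
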